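\documentclass[reqno,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ls}{\mathcal L}
\newcommand{\As}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[Universality and chaos in the mutation--selection equation]{Universality and chaos in the diploid mutation--selection equation}
\author{Claude}
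\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the diploid mutation--selection equation with constant fitnesses and an arbitrary number of alleles, and show that it is dynamically universal. Given any smooth inward-pointing vector field on a ball, there are fitnesses on a binary sequence space with uniform point mutation for which every solution converges to an invariant ball that carries an arbitrarily small perturbation of this field. The fitnesses may be chosen overdominant, so that selection alone and mutation alone each lead to a single stable polymorphism. With four or more alleles, there is a dichotomy: either mutation is parent independent, and the equation is a gradient system for all fitnesses, or an open set of fitnesses produces a horseshoe. The distinction rests on a symmetry of the type process along the ancestral line. Two sites with uniform mutation already support a Lorenz attractor. Furthermore, we prove that horseshoes occur in the two-locus two-allele selection--recombination equation without position effects.
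\end{abstract}
\maketitle

\section{Introduction}
The classical equations of population genetics describe how the composition of a large population changes under selection, mutation, and recombination. Taken separately, these forces are well behaved. If every genotype has a constant fitness, selection increases the mean fitness, and mutation acts as a linear Markov semigroup. A central task of the theory is to find out how much of this order remains when the forces act together. The monograph by B\"urger \cite{Buerger} gives a comprehensive account.

\smallskip

For mutation and diploid selection with \emph{two} alleles, the answer is complete. All solutions converge, although there may be more than one stable equilibrium. Baake, Cordero, and Hummel \cite{BCH} have given this picture a genealogical explanation. They represent the solution by a random ancestral tree and recover the equilibria and their bifurcations from the long-term behaviour of the tree; see \cite{MSS} for a related approach.

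\smallskip

Much less is known for more alleles. Hofbauer \cite{Hofbauer} found a Lyapunov function for parent-independent mutation. Akin \cite{Akin79} showed that all other mutation schemes admit Hopf bifurcations for suitable fitnesses. Stable cycles occur with three alleles \cite{Hofbauer}, and periodic solutions also arise in sequence space models \cite{BW}. Likewise, selection and recombination can produce cycles at two loci with two alleles each \cite{Akin82,Akin83,Hastings}. Chaos is familiar from models with non-symmetric payoffs or frequency-dependent genotype fitnesses \cite{Altenberg,MN}. For constant fitnesses, however, we are not aware of a proof that anything beyond cycling can occur in either equation.

\smallskip

In this article, we determine the range of possible behaviours of the mutation--selection equation: up to an arbitrarily small error, it comprises all smooth dissipative dynamics. This holds for the simplest mutation scheme on sequence space, it holds for overdominant fitnesses, and the prescribed dynamics attracts \emph{all} solutions. We then ask how few alleles are required for chaos. Four suffice, for every mutation scheme that is not parent independent. So Hofbauer's condition is precisely the condition that rules out chaos. The same method applies to the two-locus model.

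\smallskip

Two constructions underlie the proofs. Strong stabilising selection confines the population to an affine subspace of the simplex, which we are free to choose. On this subspace, every pair of mutational neighbours exerts an explicit force, and we show that sums of such forces approximate any vector field. If there are few alleles, we work near a degenerate equilibrium instead. Its local dynamics is governed by the generator of the type process along the ancestral line.

\smallskip

Universality theorems of this kind go back to Smale's result on competing species \cite{Smale}. They are available for parabolic equations \cite{Polacik}, Lotka--Volterra systems \cite{KV}, and replicator equations with general payoff matrices \cite{AFP}; the use of a slow manifold for this purpose is standard in that literature. The difficulty here is that the fitness matrix is symmetric and the mutation scheme is prescribed. For our results on four types, we take from Akin \cite{Akin79} the observation that fitness controls the symmetric part of the Jacobian. The passage from a triple zero eigenvalue to chaos follows \cite{ACST,IR,SST}, and it relies on two published computer-assisted theorems \cite{Wilczak,CTZ}, which we state in Section~\ref{sec:chaosproofs}. The universality theorem does not depend on them.

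\smallskip

The article is organised as follows. Section~\ref{sec:main} introduces the model and states the results. The reduction to affine subspaces is carried out in Section~\ref{sec:confine}. Universality is proved in Section~\ref{sec:univproofs}, the results on four alleles in Section~\ref{sec:chaosproofs}, and the result on recombination in Section~\ref{sec:recproofs}.

\section{Main results and constructions}\label{sec:main}

\subsection{The diploid mutation--selection equation}\label{sec:model}
Let $I$ be a set of $n$ alleles, $\Delta\subset\R^I$ the simplex of allele frequencies, $\Delta^\circ$ its interior, and $T\defeq\{v\in\R^I:\sum_i v_i=0\}$ its tangent space. The genotype $(i,j)$ has Malthusian fitness $w_{ij}=w_{ji}\in\R$, and allele $i$ mutates to $j\neq i$ at rate $q_{ij}\geq0$. With $W=(w_{ij})$, the \emph{diploid mutation--selection equation} reads
\begin{equation}\label{eq:ms}
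\dot x_i=x_i\big((Wx)_i-x\cdot Wx\big)+\sum_{j\neq i}(q_{ji}x_j-q_{ij}x_i),\qquad i\in I.
\end{equation}
Adding a constant to all $w_{ij}$ has no effect, so the fitnesses may always be taken positive. The model with pairwise interaction in \cite{BCH} is the case $I=\{0,1\}$, $w_{00}=1+2s+\gamma$, $w_{01}=1+s$, $w_{11}=1$, and $q_{ij}=\mu\nu_j$.

\smallskip

We identify $W$ with $V(x)\defeq\frac12\,x\cdot Wx$. Every polynomial of degree at most two on the affine hull of $\Delta$ arises in this way from exactly one $W$. We call $W$ \emph{overdominant} if $V$ is strictly concave and has its maximum in $\Delta^\circ$. Without mutation, this maximum then attracts all of $\Delta^\circ$. On $\Delta^\circ$, define the \emph{mutational force} and the Shahshahani metric \cite{Shahshahani} by
\[
m_i(x)\defeq\sum_{j\neq i}\Big(q_{ji}\frac{x_j}{x_i}-q_{ij}\Big)\qquad\text{and}\qquad g_x(v,v')\defeq\sum_i\frac{v_iv_i'}{x_i}.
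\]
Since $x\cdot m(x)=0$, equation \eqref{eq:ms} is equivalent to
\begin{equation}\label{eq:form}
g_x(\dot x,v)=\dd V(x)v+m(x)\cdot v\qquad\text{for all }v\in T.
\end{equation}

Mutation is \emph{parent independent} (or of house-of-cards type) if $q_{ji}=q_i$ for all $j\neq i$. In this case, \eqref{eq:form} is the gradient flow of $V(x)+\sum_iq_i\log x_i$, and every solution converges to the set of equilibria \cite{Hofbauer}. If, in addition, $W$ is overdominant and all $q_i$ are positive, then this function is strictly concave, and a single equilibrium attracts all solutions.

\subsection{The ancestral line}\label{sec:ancestral}
Let $x(\cdot)$ be a solution in $\Delta^\circ$, and label every gene with the type of its ancestor at time $0$. The frequency $x_{ik}$ of genes with type $i$ and label $k$ satisfies
\[
\dot x_{ik}=x_{ik}\big((Wx)_i-x\cdot Wx\big)+\sum_{j\neq i}(q_{ji}x_{jk}-q_{ij}x_{ik}).
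\]
By the quotient rule, $P_{ik}\defeq x_{ik}/x_i$ solves $\dot P=\Ls_{x(t)}P$, where
\[
(\Ls_pf)_i\defeq\sum_{j\neq i}q_{ji}\frac{p_j}{p_i}\,(f_j-f_i),\qquad p\in\Delta^\circ,\ f\in\R^I.
\]
So $\Ls_p$ generates the type process along an ancestral line, backward in time, in a population with composition $p$. For haploid populations at equilibrium, this is the backward process of \cite{HRWB}. The same generator describes how the mutational force responds to a perturbation. If $v\in T$ and $f_i\defeq v_i/p_i$, then $m_i(p+tv)=m_i(p)+t(\Ls_pf)_i/(1+tf_i)$. Hence, with products taken componentwise,
\begin{equation}\label{eq:derivatives}
Dm(p)v=\Ls_pf\qquad\text{and}\qquad D^2m(p)(v,v)=-2f\,\Ls_pf.
\end{equation}
The antisymmetric form
\begin{equation}\label{eq:k}
k_p(v,v')\defeq v\cdot Dm(p)v'-v'\cdot Dm(p)v,\qquad v,v'\in T,
\end{equation}
therefore vanishes if and only if the bilinear form of $\Ls_p$ is symmetric on the centred functions in $\ell^2(p)$. The failure of this symmetry will be the source of chaos.

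\begin{remark}
The ancestral type distribution at time $t$ is $x(t)^\top P(t)$. For two alleles and $\nu_0=0$, this reproduces the formula obtained in \cite{BCH}. At an equilibrium $p$ with $\nu_0\nu_1>0$, the stationary law of $\Ls_p$ gives the ancestor type $1$ with probability $\nu_0p_1^2/(\nu_0p_1^2+\nu_1p_0^2)$.
\end{remark}

\subsection{Universality}\label{sec:univ}
In the \emph{sequence space model} of length $L$, the alleles are the elements of $\{-1,1\}^L$, and every site mutates at the same rate $\mu>0$. That is, $q_{\sigma\sigma'}=\mu$ if $\sigma$ and $\sigma'$ differ at exactly one site, and $q_{\sigma\sigma'}=0$ otherwise. Let $B$ be the closed unit ball in $\R^d$. The following is our main result.

\begin{theorem}[Universality]\label{thm:univ}
Let $F$ be a smooth vector field on $B$ with $u\cdot F(u)<0$ for $|u|=1$. Let $r\in\N$ and $\eps,\mu>0$. For all sufficiently large $L$, there are an overdominant fitness matrix $W$ on $\{-1,1\}^L$, a $C^r$ embedding $\iota\colon B\to\Delta^\circ$, a constant $c>0$, and an inward-pointing vector field $\tilde F$ on $B$ such that the sequence space model has the following properties.
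\begin{enumerate}[label=(\roman*)]
\item $\|\tilde F-F\|_{C^r(B)}<\eps$.
\item If $u(\cdot)$ solves $\dot u=c\,\tilde F(u)$, then $\iota(u(\cdot))$ solves \eqref{eq:ms}.
\item Every solution of \eqref{eq:ms} in $\Delta$ converges to $\iota(B)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

For given $F$ and $L$, the construction works for all sufficiently strong stabilising selection. The ratio of mutation to selection can thus be made as small as one wishes. Note also the contrast with Section~\ref{sec:model}: with the same $W$ and parent-independent mutation at positive rates, all solutions converge to one point.

\begin{coro}[Prescribed attractors]\label{coro:univ}
Consider a smooth, structurally stable flow on a closed manifold, for instance an Anosov or Morse--Smale flow. For all sufficiently large $L$, there is an overdominant $W$ for which the sequence space model has an attracting invariant manifold on which it is orbit equivalent to this flow.
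\end{coro}

Theorem~\ref{thm:univ} and Corollary~\ref{coro:univ} are proved in Section~\ref{sec:univproofs}.

\begin{remark}
The genealogical analysis in \cite{BCH} rests on the almost sure convergence of the conditional type distribution given the ancestral tree. Its expectation is the solution of the differential equation. By Corollary~\ref{coro:univ}, no such convergence theorem can hold for general sequence space models, whichever ancestral process is used.
\end{remark}

\subsection{Chaos with four alleles}\label{sec:chaos}
We say that a flow has a \emph{horseshoe} if it has a hyperbolic periodic orbit with a transverse homoclinic orbit. The flow then has positive topological entropy and infinitely many periodic orbits, and the property persists under $C^1$-small perturbations. For $n\leq3$, the simplex has dimension at most two, and horseshoes are impossible.

\begin{theorem}[Gradient or chaos]\label{thm:dichotomy}
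Let $n\geq4$ and fix the mutation rates. Then exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Mutation is parent independent. For every $W$, all solutions of \eqref{eq:ms} converge to the set of equilibria.
\item For a non-empty open set of fitness matrices, \eqref{eq:ms} has a horseshoe in $\Delta^\circ$.
\end{enumerate}
\end{theorem}

A horseshoe need not attract an open set of solutions. In sequence space, we obtain attracting chaos at the smallest possible length. The term \emph{Lorenz attractor} refers to the geometric model of \cite{ABS}.

\begin{theorem}[Lorenz attractor]\label{thm:lorenz}
Let $L\geq2$ and $\mu>0$. For a non-empty open set of fitness matrices, the sequence space model has a Lorenz attractor. For $L>2$, it lies in an attracting, locally invariant manifold of dimension three.
\end{theorem}

Theorems~\ref{thm:dichotomy} and~\ref{thm:lorenz} are proved in Section~\ref{sec:chaosproofs}.

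\subsection{Application -- the two-locus model}\label{sec:rec}
Let $1,2,3,4$ stand for the gametes $AB,Ab,aB,ab$. Let $\delta(x)\defeq x_1x_4-x_2x_3$ be the linkage disequilibrium and $\varsigma\defeq(1,-1,-1,1)$. The \emph{selection--recombination equation} with recombination rate $\varrho>0$ is
\begin{equation}\label{eq:rec}
\dot x_i=x_i\big((Wx)_i-x\cdot Wx\big)-\varrho\,\varsigma_i\,\delta(x),\qquad i=1,\dots,4.
\end{equation}
One usually assumes that there is \emph{no position effect}, which means that the two double heterozygotes have the same fitness, $w_{14}=w_{23}$.

\begin{theorem}[Chaos at two loci]\label{thm:rec}
For every $\varrho>0$, there is a non-empty, relatively open set of fitness matrices with $w_{14}=w_{23}$ for which \eqref{eq:rec} has a horseshoe in $\Delta^\circ$.
\end{theorem}

The proof is given in Section~\ref{sec:recproofs}.

\subsection{Open questions}
Our results are existence statements, and they leave several problems open.
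\begin{enumerate}
\item Theorem~\ref{thm:univ} comes without a bound on $L$, and the fitnesses are tailored to $F$. Does universality persist if the fitness of a genotype depends only on the numbers of mutations in its two sequences?
\item Theorems~\ref{thm:dichotomy} and~\ref{thm:rec} provide horseshoes, but not chaotic attractors. In view of \cite{IR}, we expect strange attractors in both cases. Can they be made robust?
\item Is the multilocus selection--recombination equation without position effects universal?
\end{enumerate}

\section{Confinement by stabilising selection}\label{sec:confine}
In this section, $m\colon\Delta^\circ\to\R^I$ is any smooth map with $x\cdot m(x)=0$, and we consider \eqref{eq:form}. Fix $p\in\Delta^\circ$ and linearly independent $v^1,\dots,v^d\in T$. Set
\[
\xi(z)\defeq p+\sum_{a=1}^dz_av^a,\qquad E\defeq\xi(\R^d),\qquad Z\defeq\xi^{-1}(\Delta^\circ).
\]
On $Z$, define the matrix $g$, the vector $\omega$, and the \emph{reduced vector field} $X_V$ by
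\begin{equation}\label{eq:reduced}
g_{ab}(z)\defeq g_{\xi(z)}(v^a,v^b),\quad\omega_a(z)\defeq v^a\cdot m(\xi(z)),\quad X_V\defeq g^{-1}\big(\omega+\nabla(V\circ\xi)\big).
\end{equation}
If $d=n-1$, then $X_V$ is just \eqref{eq:form} in the coordinates $z$. In general, let $y(x)$ be the Euclidean projection of $x-p$ onto the orthogonal complement of $v^1,\dots,v^d$ in $T$. We add stabilising selection towards $E$ by replacing $V$ with the quadratic polynomial
\[
V_\kappa(x)\defeq V(x)-\frac\kappa2|y(x)|^2,\qquad\kappa>0.
\]

\begin{lem}[Reduction]\label{lem:reduction}
Let $K\subset Z$ be diffeomorphic to a closed ball, and let $r\in\N$. There are $\delta_0>0$ and a smooth map $\zeta$ with $\zeta\circ\xi=\mathrm{id}$ such that $(\zeta,y)$ are coordinates near $\xi(K)$, and such that the following holds for \eqref{eq:form} with $V_\kappa$ in place of $V$. All statements are for large $\kappa$, and they are uniform for $V$ in bounded sets.
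\begin{enumerate}[label=(\alph*)]
\item Near $\xi(K)$, we have $\dot\zeta=X_V(\zeta)+O(|y|)$, uniformly in $\kappa$.
\item On every compact subset of $\Delta^\circ$, we have $\frac{\dd}{\dd t}|y|^2\leq-c_1\kappa|y|^2+c_2$, with $c_1,c_2>0$ independent of $\kappa$.
\item There is a $C^r$ map $y_\kappa$ on $K$ whose graph $\{y=y_\kappa(\zeta)\}$ is locally invariant. The vector field on the graph, written in the coordinate $\zeta$, tends to $X_V$ in $C^r(K)$ as $\kappa\to\infty$.
\item While $\zeta\in K$ and $|y|\leq\delta_0$, the distance $|y-y_\kappa(\zeta)|$ decays exponentially, at a rate of order $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta_a(x)\defeq\sum_iv^a_i\log x_i$. Since $v^a\cdot y=0$, equation \eqref{eq:form} gives
\[
\dot\theta_a=\dd V(x)v^a+m(x)\cdot v^a,
\]
which does not involve $\kappa$. The Jacobian of $\theta\circ\xi$ is the positive definite matrix $g$, and $Z$ is convex. So $\theta\circ\xi$ is a diffeomorphism onto its image. Set $\zeta\defeq(\theta\circ\xi)^{-1}\circ\theta$. Then $(\zeta,y)$ are coordinates near $\xi(K)$, and $\dot\zeta=g(\zeta)^{-1}\dot\theta$, which proves (a).

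\smallskip

Next, let $G(x)\defeq\diag(x)-xx^\top$, and let $\Pi$ be the orthogonal projection used to define $y$. Then
\[
\dot y=-\kappa\,\Pi G(x)y+\Pi G(x)\big(Wx+m(x)\big).
\]
Here $y\cdot G(x)y$ is the variance of $y$ under $x$. So $G(x)$ is positive definite on $T$, uniformly on compact subsets of $\Delta^\circ$, and (b) follows.

\smallskip

In the coordinates $(\zeta,y)$, the equation is thus a slow--fast system with small parameter $1/\kappa$. Its critical manifold is $\{y=0\}$, and all eigenvalues of the fast linearisation are negative. Fenichel's theorem \cite{Fenichel} (see also \cite{Jones}) states that a compact piece of such a manifold perturbs to a locally invariant $C^r$ graph, which converges to it in $C^r$ and attracts a fixed neighbourhood exponentially on the fast time scale. This gives (c) and (d). Uniformity follows by treating the coefficients of $V$ as additional slow variables.
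\end{proof}

\section{Universality: proofs related to Section~\ref{sec:univ}}\label{sec:univproofs}
For positive affine functions $\ell$ and $\lambda$, define the vector field
\[
\psi_{\ell,\lambda}\defeq(\ell-\lambda)\,\nabla\log\frac\lambda\ell.
\]
Note that $\psi_{\ell,\lambda}=\psi_{\lambda,\ell}$, $\psi_{\ell,\ell}=0$, and $\psi_{t\ell,t\lambda}=t\psi_{\ell,\lambda}$ for $t>0$. In the sequence space model, $m_\sigma(x)=\mu\sum_{\sigma'\sim\sigma}(x_{\sigma'}-x_\sigma)/x_\sigma$. Therefore, the force in \eqref{eq:reduced} is
\begin{equation}\label{eq:edges}
\omega=\sum_\sigma m_\sigma(\xi)\,\nabla\xi_\sigma=\mu\sum_{\{\sigma,\sigma'\}}\psi_{\xi_\sigma,\xi_{\sigma'}},
\end{equation}
where the last sum runs over the edges of the hypercube. We first show that the summands generate all vector fields. Let $C\defeq[-1,1]^d$, and let $\As$ be the set of affine functions that are strictly positive on $C$.

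\begin{lem}[Density of mutational forces]\label{lem:density}
Finite sums of the fields $\psi_{\ell,\lambda}$ with $\ell,\lambda\in\As$ are dense in $C^r(C,\R^d)$.
\end{lem}

\begin{proof}
The finite sums form a convex cone. By the Hahn--Banach theorem, it suffices to show that a continuous linear functional $\Lambda$ with $\Lambda(\psi_{\ell,\lambda})\geq0$ for all $\ell,\lambda\in\As$ is zero. Replacing $\lambda$ by $t\lambda$ and letting $t\downarrow0$ gives
\[
\Lambda(\ell\,\nabla\log\lambda)\geq\Lambda(\nabla\ell).
\]
Let $\phi$ be a linear form. The choice $\ell=1$ and $\lambda=1+t\phi$, with $t$ small and of either sign, yields $\Lambda(\nabla\phi)=0$. So $\Lambda$ vanishes on constant fields, and
\begin{equation}\label{eq:positive}
\Lambda\big(\ell\,\nabla\log(1+t\phi)\big)\geq0\qquad\text{for }\ell\in\As\text{ and small }t.
\end{equation}

We claim that $\Lambda(\ell\,\nabla\phi^j)=0$ for all $j\geq1$ and all affine $\ell$. Suppose this holds for all exponents below $j$. Expanding the logarithm in \eqref{eq:positive} and letting $t\downarrow0$ shows that the linear functional $\ell\mapsto(-1)^{j-1}\Lambda(\ell\,\nabla\phi^j)$ is non-negative on $\As$. It vanishes at $\ell=1$. For $j=1$, we have just seen this. For $j\geq2$, it follows from the induction hypothesis and $\nabla\phi^j=\frac j{j-1}\,\phi\,\nabla\phi^{j-1}$. Since $1$ is an interior point of $\As$, the functional is zero, and the claim is proved.

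\smallskip

Powers of linear forms span the polynomials. Hence $\Lambda$ vanishes on the image of the map
\[
P=(P_1,\dots,P_d)\ \longmapsto\ \sum_bz_b\nabla P_b=\nabla(z\cdot P)-P,
\]
which acts on the homogeneous polynomial fields of any degree $j\geq1$. This map is injective. Indeed, if $P=\nabla\varphi$ with $\varphi=z\cdot P$, then Euler's identity gives $\varphi=(j+1)\varphi$, so $P=0$. It is therefore surjective, and $\Lambda$ vanishes on all polynomial fields. These are dense in $C^r(C,\R^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ} (universality)]
\emph{Step 1: the target.} Extend $F$ smoothly to $\R^d$ such that $u\cdot F(u)<0$ for $|u|\geq1$. The formula $u_a(z)\defeq\sgn(z_a)\sqrt{-\log(1-z_a^2)}$ defines a smooth diffeomorphism from $(-1,1)^d$ onto $\R^d$. Let $Y$ be the pull-back of $F$, and set
\[
h(z)\defeq|u(z)|^2=-\sum_a\log(1-z_a^2),\qquad g^0(z)\defeq\diag\Big(\frac1{1-z_a^2}\Big).
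\]
Since $\nabla h=2g^0z$, we have $z\cdot g^0Y=\frac12\,Y\cdot\nabla h=u\cdot F(u)$. Let $K\defeq\{h\leq9\}$. Let $\chi$ be a smooth function with values in $[0,1]$ and compact support in $(-1,1)^d$ that equals $1$ on $K$. Define
\[
\beta(z)\defeq\chi(z)\,g^0(z)Y(z)-(1-\chi(z))\,z,\qquad z\in C.
\]
Then $z\cdot\beta(z)\leq-2c_0$ on the compact set $C'\defeq C\setminus\{h<1\}$, for some $c_0>0$.

\smallskip

By Lemma~\ref{lem:density}, we can choose $\tilde\beta=\sum_{k=1}^M\psi_{\ell_k,\lambda_k}$ as close to $\beta$ in $C^r(C,\R^d)$ as we like. In particular, we may assume that
\begin{equation}\label{eq:inward}
z\cdot\tilde\beta(z)\leq-c_0\qquad\text{on }C'.
\end{equation}
Adding pairs with $\ell_k=\lambda_k$ does not change $\tilde\beta$. So we may also assume that $\sum_k(\ell_k+\lambda_k)$ is constant and that $2d+M=2^A$ for some $A\in\N$.

\smallskip

\emph{Step 2: the subspace.} Let $L=A+N$ with $N\geq1$. We call the first $A$ sites of $\sigma\in\{-1,1\}^L$ its \emph{address}, and the product of the remaining $N$ sites its \emph{parity}. Identify the $2^A$ addresses with the symbols $(a,\pm)$ for $a\leq d$ and $k$ for $k\leq M$. For $\eta>0$, set $R\defeq2d+\frac\eta2\sum_k(\ell_k+\lambda_k)$ and
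\[
\xi_\sigma(z)\defeq\frac1{2^NR}\cdot
\begin{cases}
1\pm z_a,&\text{if $\sigma$ has address $(a,\pm)$},\\
\eta\,\ell_k(z),&\text{if $\sigma$ has address $k$ and parity $1$},\\
\eta\,\lambda_k(z),&\text{if $\sigma$ has address $k$ and parity $-1$}.
\end{cases}
\]
Then $\xi$ is affine and injective, and $\sum_\sigma\xi_\sigma=1$. We are in the setting of Section~\ref{sec:confine}, with $p=\xi(0)$, $Z=(-1,1)^d$, and $E\cap\Delta=\xi(C)$. We take $V(x)\defeq-\frac{\eta'}2|x-p|^2$ with $\eta'>0$. The fitness matrix of the theorem will be the one that corresponds to $V_\kappa$. It is overdominant.

\smallskip

\emph{Step 3: the reduced field.} Let $H(x)\defeq\sum_\sigma p_\sigma\log(p_\sigma/x_\sigma)$. Summing over the addresses gives
\[
g=\frac2R\,(g^0+\eta g^1)\qquad\text{and}\qquad H\circ\xi=\frac1R\,(h+\eta h^1),
\]
where $g^1$ and $h^1$ are smooth on $C$ and depend on neither $\eta$ nor $N$. We now evaluate \eqref{eq:edges}, distinguishing three kinds of edges.
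\begin{enumerate}[label=(\Roman*)]
\item Edges within an address $(a,\pm)$ contribute nothing.
\item There are $N2^{N-1}$ edges within the address $k$. Each contributes $\mu\eta\,\psi_{\ell_k,\lambda_k}/(2^NR)$.
\item Edges that change the address contribute $\mu\,\omega^1/R$ in total, where $\omega^1$ is smooth on $Z$ and does not depend on $N$.
\end{enumerate}
With $c\defeq\mu N\eta/4$, we obtain
\[
\frac1c\,X_V=(g^0+\eta g^1)^{-1}\Big(\tilde\beta+\frac2{N\eta}\,\omega^1\Big)+O(\eta')\qquad\text{in }C^r(K).
\]
On $K$, we have $(g^0)^{-1}\beta=Y$. We choose first $\tilde\beta$ close to $\beta$, then $\eta$ small, then $N$ large, and then $\eta'$ small. In this way, $X_V/c$ becomes as close to $Y$ in $C^r(K)$ as we like. We can also ensure that
\begin{equation}\label{eq:choices}
X_V\cdot\nabla h<0\ \text{ on }\{1\leq h\leq9\},\qquad|\eta h^1|\leq1\ \text{ on }C,\qquad\frac{N\eta c_0}{2R}\geq A+2.
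\end{equation}
Let $\iota(u)$ be the point of the graph in Lemma~\ref{lem:reduction}(c) above $z(u)$, and let $c\tilde F$ be the vector field on the graph in the coordinate $u$. For large $\kappa$, the field $\tilde F$ points inward on $\partial B$, and (i) and (ii) hold.

\smallskip

\emph{Step 4: global attraction.} The mutation scheme is irreducible, so every solution lies in $\Delta^\circ$ for $t>0$. Taking $v=x-p$ in \eqref{eq:form}, we find
\[
\frac{\dd}{\dd t}H(x)=\dd V_\kappa(x)(x-p)+m(x)\cdot(x-p)\leq-\kappa|y|^2+m(x)\cdot(x-p).
\]
The edge $\{\sigma,\sigma'\}$ contributes
\[
\mu\,p_\sigma\Big(1-\frac{x_{\sigma'}}{x_\sigma}\Big)+\mu\,p_{\sigma'}\Big(1-\frac{x_\sigma}{x_{\sigma'}}\Big)
\]
to the last term. For edges of kind (I), we have $p_\sigma=p_{\sigma'}$, so the contribution is non-positive. The edges of kind (III) contribute at most $\mu A$ in total. Let $\Gamma(x)$ be the total contribution of the edges of kind (II). Then $\Gamma\leq\mu N$ on $\Delta^\circ$. The frequencies that enter $\Gamma$ are positive on $\xi(C)$, so $\Gamma$ extends continuously to a neighbourhood of $\xi(C)$ in $\Delta$. By \eqref{eq:inward} and \eqref{eq:choices},
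\[
\Gamma(\xi(z))=\frac{\mu N\eta}{2R}\,z\cdot\tilde\beta(z)\leq-\mu(A+2)\qquad\text{for }z\in C'.
\]
Hence $\xi(C')$ has a neighbourhood $U$ in $\Delta$, independent of $\kappa$, such that $\frac{\dd}{\dd t}H\leq-\mu$ on $U\cap\Delta^\circ$.

\smallskip

Let $\Omega\defeq\{H\leq3/R\}$, which is a compact subset of $\Delta^\circ$. By \eqref{eq:choices}, $\Omega$ is a neighbourhood of $\xi(\{h\leq1\})$, and $\Omega\cap E\subset\xi(\{h\leq4\})$. So $U\cup\Omega$ is a neighbourhood of $E\cap\Delta$, and $|y|$ is bounded away from zero outside of it. For large $\kappa$, it follows that $\frac{\dd}{\dd t}H\leq-\mu$ on all of $\Delta^\circ\setminus\Omega$. Every solution thus enters $\Omega$ and stays there.

\smallskip

By Lemma~\ref{lem:reduction}(b), it eventually satisfies $|y|^2\leq2c_2/(c_1\kappa)$. If $\kappa$ is large, it is then so close to $\Omega\cap E$ that $\zeta\in K$ and $|y|\leq\delta_0$. By Lemma~\ref{lem:reduction}(a) and \eqref{eq:choices}, $\zeta$ enters $\{h\leq1\}$ and stays there. Now (iii) follows from Lemma~\ref{lem:reduction}(d).
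\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:univ}]
Embed the manifold in the interior of $B$, for suitable $d$. Extend the vector field to a tubular neighbourhood, with a normal contraction that is strong enough to make the manifold normally hyperbolic. Extend it further to a field $F$ on $B$ that points inward on $\partial B$. By \cite{HPS}, every $C^1$-close field $\tilde F$ has an attracting invariant manifold with a $C^1$-close flow. By structural stability, this flow is orbit equivalent to the given one. Now apply Theorem~\ref{thm:univ}.
\end{proof}

\section{Chaos with four alleles: proofs related to Section~\ref{sec:chaos}}\label{sec:chaosproofs}
We use two known results.
\begin{enumerate}
\item[(M)] For some $c>0$, the Michelson system
\begin{equation}\label{eq:michelson}
X_1'=X_2,\qquad X_2'=X_3,\qquad X_3'=c^2-X_2-\tfrac12X_1^2
\end{equation}
has a homoclinic orbit to a saddle-focus \cite{Wilczak}. Since the field is divergence free, Shilnikov's eigenvalue condition holds, and the system has a horseshoe \cite{Shilnikov}.
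\item[(SM)] For an open set of $(\alpha,\lambda)$, the Shimizu--Morioka system
\begin{equation}\label{eq:sm}
X_1'=X_2,\qquad X_2'=X_1-\lambda X_2-X_1X_3,\qquad X_3'=-\alpha X_3+X_1^2
\end{equation}
has a Lorenz attractor \cite{CTZ}. Such an attractor persists under small smooth perturbations \cite{ABS}.
\end{enumerate}

For the next definition and lemma, $m$ is again an arbitrary force as in Section~\ref{sec:confine}, and $k_p$ is given by \eqref{eq:k}.

\begin{definition}[Non-degenerate frame]
A \emph{frame} consists of $p\in\Delta^\circ$ and a $g_p$-orthonormal triple $v^1,v^2,v^3\in T$. Set $k_{ab}\defeq k_p(v^a,v^b)$ and $\vartheta\defeq v^3\cdot D^2m(p)(v^1,v^1)$. The frame is \emph{non-degenerate} if $k_{12}\,k_{23}\,\vartheta\neq0$.
\end{definition}

A frame determines the objects in \eqref{eq:reduced} with $d=3$. They satisfy $g(0)=\mathrm{Id}$, $\partial_b\omega_a(0)-\partial_a\omega_b(0)=k_{ab}$, and $\partial_1^2\omega_3(0)=\vartheta$.

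\begin{lem}[Horseshoe from a frame]\label{lem:frame}
For every non-degenerate frame, there are quadratic polynomials $V^\eps$ on $E$, $\eps\geq0$, that depend continuously on $\eps$ and on the frame, and have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The field $\omega+\nabla(V^0\circ\xi)$ vanishes at $0$. Its Jacobian there is strictly upper triangular, with entries $k_{ab}$ for $a<b$.
\item $X_{V^\eps}$ has a horseshoe for all sufficiently small $\eps>0$, uniformly on compact sets of non-degenerate frames.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\alpha\defeq-\vartheta k_{12}k_{23}$, $b_1\defeq c^2/(\alpha k_{12}k_{23})$, and $b_2\defeq-1/k_{23}$, with $c$ as in (M). Choose $V^\eps$ with $V^\eps(p)=0$ such that $\beta\defeq\omega+\nabla(V^\eps\circ\xi)$ satisfies
\[
\beta(0)=\begin{pmatrix}0\\0\\\eps^6b_1\end{pmatrix},\qquad
D\beta(0)=\begin{pmatrix}0&k_{12}&k_{13}\\0&0&k_{23}+\eps^2b_2\\0&\eps^2b_2&0\end{pmatrix}.
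\]
This is possible because the last matrix has the same antisymmetric part as $D\omega(0)$. Property (a) is clear. The terms of order two and higher in $\beta$ are those of $\omega$. Substituting $z=(\eps^3u_1,\eps^4u_2,\eps^5u_3)$ therefore gives
\begin{gather*}
\beta_1=\eps^4k_{12}u_2+O(\eps^5),\qquad\beta_2=\eps^5k_{23}u_3+O(\eps^6),\\
\beta_3=\eps^6\big(b_1+b_2u_2+\tfrac\vartheta2u_1^2\big)+O(\eps^7),
\end{gather*}
and $g^{-1}=\mathrm{Id}+O(\eps^3)$. The error terms are uniform in $C^1$ on bounded sets of $u$. In the time $\eps t$, the equation $\dot z=g^{-1}\beta$ becomes
\[
u_1'=k_{12}u_2+O(\eps),\quad u_2'=k_{23}u_3+O(\eps),\quad u_3'=b_1+b_2u_2+\tfrac\vartheta2u_1^2+O(\eps).
\]
In the variables $\alpha\,(u_1,\,k_{12}u_2,\,k_{12}k_{23}u_3)$, this is \eqref{eq:michelson} up to $O(\eps)$. All estimates are locally uniform in the frame. Now (b) follows from (M) and the persistence of horseshoes.
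\end{proof}

\begin{lem}[Existence of frames]\label{lem:existence}
Let $n\geq4$, and let $m$ be the force of a mutation scheme that is not parent independent. Then there is a non-degenerate frame.
\end{lem}

\begin{proof}
There are distinct $i,j,l$ with $q_{ji}\neq q_{li}$. Let $(e_i)$ be the standard basis of $\R^I$. A direct computation gives
\[
k_p(e_i-e_l,\,e_j-e_l)=\frac{q_{ji}-q_{li}}{p_i}+\frac{q_{lj}-q_{ij}}{p_j}+\frac{q_{il}-q_{jl}}{p_l}.
\]
This is non-zero if $p_i$ is small compared with $p_j$ and $p_l$. Fix such a $p$, and call $f\in\R^I$ centred if $p\cdot f=0$.

\smallskip

Suppose that $\vartheta=0$ for all frames at $p$. By \eqref{eq:derivatives}, $f\Ls_pf$ then lies in the span of $1$ and $f$, for every centred $f$. Take any distinct $i,j,l$. If $f_l=0$, then $f\Ls_pf$ is a multiple of $f$. So $(\Ls_pf)_i=(\Ls_pf)_j$, first if $f_if_j\neq0$ and then, by continuity, for all centred $f$ with $f_l=0$. As $n\geq4$, there are two choices for $l$, and the two hyperplanes together span the centred functions. Hence $\Ls_pf$ is constant for every centred $f$. It is non-positive at a maximum of $f$ and non-negative at a minimum, so it vanishes. Therefore $\Ls_p=0$, and all mutation rates are zero, which is a contradiction.

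\smallskip

We have shown that none of the real-analytic functions $k_{12}$, $k_{23}$, $\vartheta$ vanishes identically on the manifold of orthonormal triples. This manifold is connected up to the reflection $v^3\mapsto-v^3$, which preserves the three zero sets. So these sets are nowhere dense, and they do not cover the manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy} (gradient or chaos)]
For parent-independent mutation, (i) is the result of \cite{Hofbauer} recalled in Section~\ref{sec:model}, and it excludes (ii). Otherwise, Lemmas~\ref{lem:existence} and~\ref{lem:frame} provide a three-dimensional $E$ and a quadratic $V$ on $E$ such that $X_V$ has a horseshoe. For $n=4$, the proof is complete. For $n>4$, extend $V$ to a quadratic polynomial on $\Delta$, and apply Lemma~\ref{lem:reduction} on a ball $K$ that contains the horseshoe in its interior. For large $\kappa$, the flow on the invariant graph has a horseshoe. The remaining directions are contracted at a rate of order $\kappa$, so they belong to the stable manifold of the periodic orbit. Hence the full equation has a horseshoe as well. This persists under small changes of $W$.
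\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorenz} (Lorenz attractor)]
After rescaling time and $W$, we may assume that $\mu=1$. Let
\[
\xi_\sigma(z)\defeq2^{-L}(1+f_\sigma),\qquad f_\sigma\defeq z_1\sigma_1+z_2\sigma_1\sigma_2+z_3\sigma_2.
\]
Then $g(0)=\mathrm{Id}$, and $m(\xi(z))=\Ls_pf/(1+f)$ with $(\Ls_pf)_\sigma=-(2z_1\sigma_1+4z_2\sigma_1\sigma_2+2z_3\sigma_2)$. Expanding the denominator gives
\[
\omega(z)=-(2z_1,4z_2,2z_3)+(6z_2z_3,\,4z_1z_3,\,6z_1z_2)+O(|z|^3).
\]
Let $S$ be a symmetric matrix and $b\in\R^3$. Choose $V$ such that $\nabla(V\circ\xi)=(2z_1,4z_2,2z_3)+\eps Sz+\eps^2b$. In the variable $u=z/\eps$ and the time $\eps t$, the field $X_V$ converges as $\eps\to0$ to
\[
u'=b+Su+(6u_2u_3,\,4u_1u_3,\,6u_1u_2),
\]
locally uniformly with all derivatives.

\smallskip

Put $s_1\defeq(u_1+u_2)/\sqrt2$, $s_2\defeq(u_2-u_1)/\sqrt2$, and $s_3\defeq u_3-\frac12$. The quadratic terms become
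\[
\big(\tfrac12+s_3\big)(5s_1+s_2),\qquad-\big(\tfrac12+s_3\big)(s_1+5s_2),\qquad3(s_1^2-s_2^2).
\]
The change of variables is orthogonal up to a translation. So we are still free to add any constant and any symmetric linear term. For $\tau>0$ and $(\alpha,\lambda)$ as in (SM), we can thus arrive at
\begin{align*}
s_1'&=(1+\tau^2)s_2+s_3(5s_1+s_2),\\
s_2'&=\tau^2s_1-\lambda\tau s_2-s_3(s_1+5s_2),\\
s_3'&=-\alpha\tau s_3+3(s_1^2-s_2^2).
\end{align*}
Substitute $s=(\tau^{3/2}X_1/\sqrt3,\ \tau^{5/2}X_2/\sqrt3,\ \tau^2X_3)$, and rescale time by $\tau$. This gives \eqref{eq:sm} up to $O(\tau)$. Choose first $\tau$ and then $\eps$ small. By (SM), $X_V$ has a Lorenz attractor, and the same is true for all nearby $V$. This proves the theorem for $L=2$. For $L>2$, apply Lemma~\ref{lem:reduction}.
\end{proof}

\section{The two-locus model: proofs related to Section~\ref{sec:rec}}\label{sec:recproofs}
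We may assume that $\varrho=1$. Then \eqref{eq:rec} has the form \eqref{eq:form} with
\[
m(x)=-\delta(x)\,\zeta(x),\qquad\text{where now }\zeta_i(x)\defeq\varsigma_i/x_i.
\]
Since $n=4$, every frame spans $T$. Lemma~\ref{lem:frame} therefore produces fitness matrices $W^\eps$ for which \eqref{eq:rec} has a horseshoe. It remains to remove the position effect $\pi(W)\defeq w_{14}-w_{23}$. We do so by finding a path of non-degenerate frames along which $\pi(W^0)$ changes sign.

\begin{lem}[Position effect of a frame]\label{lem:position}
Consider a non-degenerate frame at $p$. Set $t_i\defeq e_i-p$ and
\[
J(v,v')\defeq\sum_{a<b}k_{ab}\,g_p(v,v^a)\,g_p(v',v^b).
\]
Then
\[
\pi(W^0)=J(t_1,t_4)-J(t_2,t_3)+2\delta(p)\Big(\frac1{p_3}+\frac1{p_4}\Big).
\]
\end{lem}

\begin{proof}
We evaluate $m$ and its derivatives at $p$. Lemma~\ref{lem:frame}(a) says that $v\cdot(W^0p+m)=0$ and $v\cdot(W^0+Dm)v'=J(v,v')$ for $v,v'\in T$. In particular, $t_i\cdot W^0p=-m_i$. On $(0,\infty)^4$, the map $m$ is homogeneous of degree one and satisfies $x\cdot m(x)=0$. So $Dm\,p=m$ and $p\cdot Dm\,v=-m\cdot v$. It follows that $t_i\cdot Dm\,t_j=\partial_jm_i-m_i+m_j$. Expanding $w^0_{ij}=(p+t_i)\cdot W^0(p+t_j)$, we obtain
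\[
w^0_{ij}=J(t_i,t_j)-\partial_jm_i-2m_j+p\cdot W^0p.
\]
Finally, $\partial_4m_1=\partial_3m_2=-1$, $m_3=\delta(p)/p_3$, and $m_4=-\delta(p)/p_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec} (chaos at two loci)]
Let $\bar p=(\bar p_2,\bar p_3,\bar p_4)$ run through the segment from $(\frac1{100},\frac12,\frac{49}{100})$ to $(\frac12,\frac1{100},\frac{49}{100})$ in the face $\{x_1=0\}$. Let $p\defeq(\eta,(1-\eta)\bar p)$. All limits below are for $\eta\downarrow0$, and they are uniform in $\bar p$.

\smallskip

We first construct the frames. Equip the face with its own Shahshahani metric and with an orientation. The gradient of $x_2x_3$ at $\bar p$ has length $\gamma>0$, where
\[
\gamma^2=\bar p_2\bar p_3\,(\bar p_2+\bar p_3-4\bar p_2\bar p_3).
\]
Let $\bar n^2$ be the unit vector in the direction of this gradient, and complete it to a positively oriented orthonormal basis $(\bar n^2,\bar n^3)$ of the tangent plane of the face. Then
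\[
n^1\defeq\sqrt{\eta/(1-\eta)}\;t_1,\qquad n^2\defeq\sqrt{1-\eta}\;\bar n^2,\qquad n^3\defeq\sqrt{1-\eta}\;\bar n^3
\]
are $g_p$-orthonormal. We use the frame
\[
v^1\defeq\frac{n^1+2n^2+2n^3}3,\qquad v^2\defeq\frac{2n^1+n^2-2n^3}3,\qquad v^3\defeq\frac{2n^1-2n^2+n^3}3.
\]

Next, we check that it is non-degenerate. Since $D\zeta$ is diagonal,
\[
k_p(v,v')=(\zeta\cdot v')\,\dd\delta(v)-(\zeta\cdot v)\,\dd\delta(v').
\]
We have $\sqrt\eta\,\zeta\cdot n^1\to1$, while $\zeta\cdot n^2$ and $\zeta\cdot n^3$ stay bounded. Moreover, $\dd\delta(n^1)\to0$, $\dd\delta(n^2)\to-\gamma$, and $\dd\delta(n^3)\to0$. Hence $\sqrt\eta\,k_p(n^1,n^2)\to\gamma$, whereas $\sqrt\eta\,k_p(n^1,n^3)$ and $\sqrt\eta\,k_p(n^2,n^3)$ tend to zero. This gives
\begin{equation}\label{eq:klimit}
\sqrt\eta\,(k_{12},k_{13},k_{23})\to-\frac\gamma3\,(1,2,2).
\end{equation}
The components $m_2,m_3,m_4$ are smooth across $x_1=0$, and $m_1=x_2x_3/x_1-x_4$. The first coordinates of $v^1$ and $v^3$ are asymptotic to $\frac13\sqrt\eta$ and $\frac23\sqrt\eta$, and all other coordinates are bounded. So the term with $\partial_1^2m_1=2x_2x_3/x_1^3$ dominates $\vartheta$, and $\eta^{3/2}\vartheta\to\frac4{27}\bar p_2\bar p_3>0$. For small $\eta$, all our frames are therefore non-degenerate.

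\smallskip

We now compute the position effect. By \eqref{eq:klimit}, all entries of $J$ in the basis $(n^1,n^2,n^3)$ are $O(\eta^{-1/2})$, and
\[
\sqrt\eta\,J(n^1,n^2)\to\tfrac{11}{27}\gamma,\qquad\sqrt\eta\,J(n^1,n^3)\to-\tfrac4{27}\gamma.
\]
Recall that $t_1=\sqrt{(1-\eta)/\eta}\;n^1$, and note that $g_p(t_i,v)=v_i/p_i$ for $v\in T$. So the coordinates of $t_2$ and $t_3$ in this basis are bounded, and those of $t_4$ converge to $(0,\tau_2,\tau_3)$, where $\tau_b\defeq\bar n^b_4/\bar p_4$. Lemma~\ref{lem:position} yields
\[
\eta\,\pi(W^0)\to\frac\gamma{27}\,(11\tau_2-4\tau_3).
\]
Here $\tau_2=-2\bar p_2\bar p_3/\gamma$ and $\tau_2^2+\tau_3^2=1/\bar p_4-1$. At both ends of the segment, this gives $\tau_2=-\sqrt2/7$ and $|\tau_3|=1$. The interchange of the gametes $2$ and $3$ is an isometry of the face that swaps the two ends. It preserves $x_2x_3$ and $x_4$, and it reverses the orientation. Hence $\tau_3$ has opposite signs at the two ends. Since $11\sqrt2/7<4$, so does $\pi(W^0)$, provided that $\eta$ is small.

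\smallskip

Fix such an $\eta$. By Lemma~\ref{lem:frame}, we can choose $\eps>0$ so small that \eqref{eq:rec} with fitness matrix $W^\eps$ has a horseshoe for every $\bar p$ in the segment, and that $\pi(W^\eps)$ still has opposite signs at the ends. By the intermediate value theorem, $\pi(W^\eps)=0$ for some $\bar p$. The horseshoe persists for all nearby fitness matrices.
\end{proof}

\end{document}
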